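\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[The Equivariant L-Class via Cohomology with Supports]
{The Equivariant L-Class via Cohomology with Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Banagl's theorem that a compact oriented Whitney
stratified Witt space with an orientation preserving action of a bi-invariantly
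orientable compact Lie group has an L-class in equivariant rational homology.
Signatures of transverse preimages define a cohomology class of the ambient
manifold, supported on the singular space and natural under transverse maps.
Existence of the equivariant class, independence of choices and compatibility
with subgroups are instances of this naturality. No Verdier-Riemann-Roch formula
is used. We also obtain the formulae for manifolds, products and trivial actions.
The formula for free actions has to be corrected by the L-class of the adjoint
bundle, and we prove it in corrected form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thom \cite{thom} observed that the $L$-class of a manifold is determined by the
signatures of the regular fibers of its maps to spheres. With the intersection
homology signature, this description yields the class $L_*(X)\in H_*(X;\rat)$ of
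Goresky and MacPherson \cite{gm}, which by Siegel's work \cite{siegel} is
available for every compact oriented Witt space $X$.

Banagl \cite{banagl} has constructed an equivariant version. Here $X$ is Whitney
stratified in a manifold $M$, on which a compact Lie group $G$ acts smoothly,
preserving the strata and the orientation of $X$. The group is taken to be
bi-invariantly orientable, as connected, finite and abelian groups are. Let
$EG_k\to BG_k$ be the approximations of the universal bundle by Stiefel
manifolds, and let $q:X_G(k)=EG_k\times_G X\to BG_k$ be the associated bundles.
The main theorem of \cite{banagl} says that the classes
\begin{equation}\label{equ.stage}
L^G_{*,k}(X)=q^*L^*(TBG_k)^{-1}\cap L_*(X_G(k))
\end{equation}
are defined and correspond to each other under Gysin restriction, and that the
resulting element $L^G_*(X)$ of equivariant homology does not depend on the model
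for $EG_k$. The proof there applies two Verdier-Riemann-Roch (VRR) theorems, for
normally nonsingular inclusions \cite{banaglgysin} and for block bundles
\cite{banagltransfer}. These rest on the $\mathbb{L}$-homology orientation of
Banagl, Laures and McClure \cite{blm}, and their application requires moving the
spaces $X_G(k)$ into the PL category by block transversality.

The purpose of this paper is to prove the theorem, under the same hypotheses,
without this machinery. To a cooriented Witt space $X$ in a manifold $N$ we attach
the class $\ell(X)\in H^*(N,N-X;\rat)$ whose value on a framed singular manifold
$f:Z\to N$ is the signature of $f^{-1}(X)$ (Theorem \ref{thm.ell}). It commutes
with transverse pullback, simply because $(gf)^{-1}(X)=f^{-1}(g^{-1}(X))$, and
$L^*(TN)\,\ell(X)$ is dual to $L_*(X)$ (Proposition \ref{prop.gm}). Duality also
turns Gysin maps into ordinary pullbacks, and hence turns the equivariant homology
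of $X$ into $H^*_G(M,M-X;\rat)$ (Proposition \ref{prop.equivhom}). In these terms
the classes (\ref{equ.stage}) are visibly restrictions of a single class on the
Borel construction. This is the main theorem (Theorem \ref{thm.main}).

The further properties given in \cite{banagl} then take a few lines each. They
concern manifolds (Theorem \ref{thm.manifold}), restriction to subgroups, including
the trivial one (Theorem \ref{thm.subgroup}), products (Theorem \ref{thm.product})
and trivial actions (Proposition \ref{prop.trivial}). One assertion has to be
modified. For a free action, \cite[Theorem 14.4]{banagl} identifies $L^G_*(X)$ with
$L_*(X/G)$. This is false for the Hopf action of $\mathrm{Sp}(1)$ on $S^7$
(Example \ref{exple.hopf}). We show that $L^G_*(X)$ corresponds to
$L^*(X\times_G\mathfrak{g})\cap L_*(X/G)$, where $\mathfrak{g}$ is the adjoint
representation (Theorem \ref{thm.free}). The extra factor is $1$ if the identity
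component of $G$ is abelian.

The idea behind $\ell(X)$ is not ours. Obtaining characteristic classes from
signature homomorphisms on bordism is the method of Sullivan and of Morgan and
Sullivan \cite{morgansullivan}. For a regular neighborhood of $X$ in Euclidean
space, the homomorphism we use is the one from which Siegel \cite{siegel} builds his
$KO[\frac12]$-orientation; see also \cite[\S 3]{abp}. Transverse pullback of
cooriented Whitney stratified sets underlies Goresky's geometric cohomology
\cite{goreskycochains}. For PL pseudomanifolds with strata of even codimension, the
behavior of $L_*$ under transverse intersection was determined by Matsui
\cite{matsui}. Dividing by the class of an ambient manifold is familiar from the
theory of Chern-Schwartz-MacPherson classes, see Ohmoto \cite{ohmoto}. What we add
is that Siegel's homomorphism, taken in the Borel construction of the ambient
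manifold, gives the equivariant theory directly. Refinements of the VRR formulae to
$K$-homology are treated in \cite{banaglko} and \cite{abp}; our argument is purely
rational. The classes of Atiyah-Singer-Zagier type for finite groups in
\cite{banaglasz} are different invariants and are not considered here.

Throughout, homology and cohomology have rational coefficients. An inhomogeneous
class may have infinitely many nonzero components. Manifolds are smooth, and have no
boundary unless they are used in a bordism argument. We write $L^*(\xi)$ for the
Hirzebruch class of a vector bundle $\xi$. If $K$ is a compact subset of an oriented
manifold $Z$ and $\alpha\in H^*(Z,Z-K)$, then $\int_Z\alpha$ is the value of $\alpha$
on the fundamental class in $H_{\dim Z}(Z,Z-K)$.

\section{Witt Subsets and Transversality}

A Whitney stratification of a closed subset $X$ of a manifold $N$ is a locally finite
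partition into submanifolds satisfying condition (B). (The condition of frontier is
automatic once strata are split into components \cite[Ch.~II, \S 5]{gwpl}.) A smooth
map into $N$ is \emph{transverse to $X$} if it is transverse to all strata. The space
$X$ is a \emph{pseudomanifold} if its top-dimensional strata are dense and no stratum
has codimension one in $X$. It is a \emph{Witt space} if, in addition,
$IH^{\bar m}_r(L;\rat)=0$ for each link $L$ of even dimension $2r$. The following
classical facts are all that we need about singular spaces.

\begin{enumerate}
\item[(W1)] Products and transverse preimages of Whitney stratifications are Whitney
stratifications \cite[Ch.~I, \S 1]{gwpl}.
\item[(W2)] Let $x$ be a point of a stratum $S$, and let $T\subset N$ be a small disc
through $x$ whose tangent space at $x$ is complementary to that of $S$. Near $x$, the
normal slice $T\cap X$ is a cone on the link, and $X$ is stratum preservingly
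homeomorphic to the product of $S$ and the normal slice \cite[Part I, 1.4]{smt}.
Moreover, $X$ is triangulable \cite{goreskytriang}.
\item[(W3)] A compact oriented Witt space $K$ has a signature $\sigma(K)$, which is the
usual one for manifolds and is zero unless $4$ divides $\dim K$. It is additive, and
invariant under oriented Witt bordism. Products of Witt spaces are Witt, and
$\sigma(K\times K')=\sigma(K)\sigma(K')$. See \cite{siegel} and
\cite[\S\S 9.1, 9.3]{friedman}.
\end{enumerate}

\begin{defn}
A \emph{Witt subset} of $N$ is a closed, possibly empty, Whitney stratified Witt space
$X\subset N$ of even codimension, together with a \emph{coorientation}, that is, an
orientation of the normal bundle $\nu$ of its top strata.
\end{defn}

An orientation of $N$ then orients $X$ by $TN=TX\oplus\nu$. The parity assumption only
serves to avoid signs.

\begin{lemma}\label{lem.preimage}
If $f:N'\to N$ is transverse to a Witt subset $X$, then $f^{-1}(X)$, with the pulled
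back strata and coorientation, is a Witt subset of $N'$ of the same codimension.
\end{lemma}

\begin{proof}
By (W1), the preimages $f^{-1}(S)$ of the strata form a Whitney stratification, and
$f^{-1}(S)$ has the same codimension as $S$. Let $T$ be a small disc complementary to
$f^{-1}(S)$ at one of its points. By transversality, $f$ embeds $T$ as a disc
complementary to $S$, and it maps $T\cap f^{-1}(X)$ onto $f(T)\cap X$, respecting
strata. So $f^{-1}(X)$ and $X$ have the same normal slices at corresponding points. By
(W2), density of the top strata and the Witt condition carry over.
\end{proof}

\section{The Signature Class}

Let $\Omega^\fr_*$ and $\Omega^\SO_*$ denote stably framed and oriented bordism. We
recall a standard consequence of Serre's finiteness theorem.

\begin{lemma}\label{lem.bordism}
For every pair of spaces $(A,A')$, the fundamental class and the cartesian product
induce isomorphisms
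\begin{align}
\Omega^\fr_*(A,A')\otimes\rat &\cong H_*(A,A'), \label{equ.fr}\\
\Omega^\fr_*(A,A')\otimes\Omega^\SO_*(\pt)\otimes\rat
 &\cong\Omega^\SO_*(A,A')\otimes\rat. \label{equ.so}
\end{align}
\end{lemma}

\begin{proof}
Both maps are transformations of additive homology theories. They are isomorphisms for
a point, because $\Omega^\fr_0(\pt)=\mathbb{Z}$ and the stable stems $\Omega^\fr_i(\pt)$
are finite for $i>0$ \cite{serre}.
\end{proof}

Let $X\subset N$ be a Witt subset of codimension $c$. A \emph{test map} for $X$ is a
smooth map $f:Z\to N$ from an oriented manifold, transverse to $X$, such that
$f^{-1}(X)$ is compact. By Lemma \ref{lem.preimage}, $\sigma(f^{-1}(X))$ is then defined.

\begin{thm}\label{thm.ell}
There is a unique class $\ell(X)\in H^*(N,N-X)$ such that
\begin{equation}\label{equ.ell}
\sigma(f^{-1}(X))=\int_Z L^*(TZ)\,f^*\ell(X)
\end{equation}
for all test maps $f:Z\to N$. Its components lie in the degrees $c,c+4,c+8,\ldots$.
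\end{thm}

\begin{proof}
Neither side of (\ref{equ.ell}) changes when $Z$ is cut down to a compact codimension
zero submanifold containing $f^{-1}(X)$ in its interior. A test map thus represents an
element of $\Omega^\SO_*(N,N-X)$. By Thom's transversality theorem, every oriented or
framed bordism class of this pair is represented by a test map. A bordism between two
test maps can be made a product near its two ends and then transverse to $X$, without
changing it on the ends. The rest of its boundary maps to $N-X$. By Lemma
\ref{lem.preimage}, the preimage of $X$ is then a compact oriented Witt bordism between
the two preimages. So (W3) shows that $s[f]=\sigma(f^{-1}(X))$ defines a homomorphism
\[ s:\Omega^\SO_*(N,N-X)\longrightarrow\rat. \]

By (\ref{equ.fr}), there is exactly one class $\ell(X)$ with $s[f]=\int_Z f^*\ell(X)$
for all framed $Z$. It has the stated degrees, since $\dim f^{-1}(X)=\dim Z-c$. As
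$L^*(TZ)=1$ for framed $Z$, no other class can satisfy (\ref{equ.ell}).

The right hand side of (\ref{equ.ell}) defines a second homomorphism $s'$ on
$\Omega^\SO_*(N,N-X)$, which agrees with $s$ on framed classes. If $Z$ is replaced by
$Z\times V$, with $V$ closed and oriented, then $s$ is multiplied by $\sigma(V)$
according to (W3), and so is $s'$ according to Hirzebruch's signature theorem. By
(\ref{equ.so}), $s=s'$.
\end{proof}

We call $\ell(X)$ the \emph{signature class} of $X\subset N$.

\begin{prop}\label{prop.ell}
The signature class has the following properties.
\begin{enumerate}
\item If $g:N'\to N$ is transverse to $X$, then $g^*\ell(X)=\ell(g^{-1}(X))$.
\item For Witt subsets $X\subset N$ and $X'\subset N'$, we have
$\ell(X\times X')=\ell(X)\times\ell(X')$.
\item For $X=N$, positively cooriented, $\ell(X)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $f$ is a test map for $g^{-1}(X)$, then $gf$ is a test map for $X$ with the same
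oriented preimage. So $g^*\ell(X)$ satisfies (\ref{equ.ell}) for $g^{-1}(X)$.

(2) By the K\"unneth theorem and (\ref{equ.fr}), the homology of
$(N,N-X)\times(N',N'-X')$ is spanned by the classes of products $f\times f'$ of test maps
with framed sources. On these, both sides take the value
$\sigma(f^{-1}(X))\,\sigma(f'^{-1}(X'))$, by (W3).

(3) The class $1$ satisfies (\ref{equ.ell}) by the signature theorem.
\end{proof}

\section{Duality and the Goresky-MacPherson Class}\label{sec.duality}

In this section $N$ is oriented and $X\subset N$ is a compact Witt subset. Being
triangulable, $X$ is a neighborhood retract, and $H^*(X)$ is the direct limit of the
groups $H^*(U)$ over the open neighborhoods $U$ of $X$. Poincar\'e-Lefschetz duality
\cite[Ch.~VI, \S 8]{bredon} therefore provides an isomorphism
\[
D:H^{\dim N-i}(N,N-X)\stackrel{\cong}{\longrightarrow}H_i(X),\qquad
\langle\beta|_X,D\alpha\rangle=\int_U\beta\,\alpha\quad\text{for }\beta\in H^i(U).
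\]
For classes of even degree, the defining formula gives
$D(\gamma\,\alpha)=\gamma|_X\cap D\alpha$, where $\gamma\in H^*(N)$, and
$D(\alpha\times\alpha')=D\alpha\times D\alpha'$.

We recall the definition of $L_*(X)$ from \cite[\S 5]{gm} and \cite{siegel}. Let
$u\in H^i(S^i)$ be the orientation class. For $2i>\dim X+1$, the component
$L_i(X)\in H_i(X)$ is the unique class with
\[ \langle (h^*u)|_X,L_i(X)\rangle=\sigma(X\cap h^{-1}(p)) \]
whenever $h:U\to S^i$ is smooth on a neighborhood of $X$ and $p$ is a regular value of
$h$ on every stratum. The other components are determined by
$L_{i+s}(X\times S^s)=L_i(X)\times[S^s]$ for large $s$. The top component is $[X]$.
Restricting the maps $h$ shows that $L_*(X)$ is the same whether it is computed in $N$
or in a submanifold of $N$ containing $X$.

\begin{prop}\label{prop.gm}
The Goresky-MacPherson class is given by $L_*(X)=D\big(L^*(TN)\,\ell(X)\big)$.
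\end{prop}

\begin{proof}
Let $h$ and $p$ be as above. After shrinking $U$, the point $p$ is a regular value of $h$.
The submanifold $Z=h^{-1}(p)$ has trivial normal bundle and is dual to $h^*u$, and its
inclusion is a test map. By (\ref{equ.ell}),
\[
\sigma(X\cap Z)=\int_Z \big(L^*(TN)\,\ell(X)\big)|_Z=\int_U h^*u\; L^*(TN)\,\ell(X).
\]
This proves the formula in degrees $i$ with $2i>\dim X+1$. By Proposition \ref{prop.ell}
and $L^*(TS^s)=1$, passing to $X\times S^s\subset N\times S^s$ crosses the right hand side
with $[S^s]$. So the formula holds in all degrees.
\end{proof}

Next we translate Gysin maps. Let $F:N'\to N$ be a map of oriented manifolds, transverse
to $X$, and put $X'=F^{-1}(X)$. We call $F$ \emph{admissible} if it is either
\begin{enumerate}
\item[(a)] a smooth fiber bundle whose fibers are closed manifolds, or
\item[(b)] a closed embedding having a tubular neighborhood $\rho:T\to N'$ with
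$T\cap X=\rho^{-1}(X')$.
\end{enumerate}
Then $X'\to X$ is a fiber bundle, respectively a normally nonsingular inclusion, and
there is a pushforward $F_!:H^*(X')\to H^*(X)$. In case (a) it is integration along the
fiber. In case (b) it is the Thom isomorphism followed by $H^*(X,X-X')\to H^*(X)$. Its
transpose $F^!:H_*(X)\to H_*(X')$ is the bundle transfer, respectively the Gysin
restriction. Fibers and normal bundles are oriented so that $F^![X]=[X']$, and we use
the sign convention for which the projection formula (\ref{equ.proj}) below has no sign.
(Other conventions alter $F^!$ by a sign only in degrees of parity opposite to that of
$\dim X$, where $L$-classes vanish.)

\begin{lemma}\label{lem.gysin}
If $F$ is admissible, then $F^!\circ D=D\circ F^*$.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $X$ and $U'=F^{-1}(U)$. The same recipe defines
$F_!:H^*(U')\to H^*(U)$. It commutes with restriction to $X'$ and $X$, by naturality of
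fiber integration and of Thom classes. The projection formula for the proper map of
manifolds $U'\to U$ reads
\begin{equation}\label{equ.proj}
\int_U (F_!\beta)\,\alpha=\int_{U'}\beta\,F^*\alpha,
\qquad\beta\in H^*(U'),\ \alpha\in H^*(N,N-X).
\end{equation}
Its left hand side is $\langle\beta|_{X'},F^!D\alpha\rangle$ and its right hand side is
$\langle\beta|_{X'},DF^*\alpha\rangle$. Since $F$ is proper, the sets $U'$ are cofinal
among the neighborhoods of $X'$, so the classes $\beta|_{X'}$ exhaust $H^*(X')$.
\end{proof}

\section{Approximations to the Borel Construction}\label{sec.borel}

From now on we adopt the hypotheses of \cite{banagl}. Thus $G$ is a compact Lie group
which is \emph{bi-invariantly orientable}; equivalently, its adjoint representation
$\mathfrak{g}$ preserves orientation. It acts smoothly on a manifold $M$. The subset
$X\subset M$ is a compact oriented Whitney stratified Witt space of dimension $m$, whose
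strata and orientation are preserved by $G$.

We may assume that $M$ has a $G$-invariant orientation and that $c=\dim M-m$ is even. If
this is not so, embed $M$ by the zero section into the total space $TM$, or into
$TM\times\real$ when $m$ is odd. The manifold $TM$ has a canonical orientation, which is
preserved by the differential of every diffeomorphism of $M$. Such an enlargement affects
neither condition (B), which can be tested in a chart adapted to $M$, nor any of the
Goresky-MacPherson classes below. With this normalization, $X$ is a Witt subset of $M$
with an invariant coorientation.

By a \emph{$G$-bundle} we mean a smooth principal $G$-bundle $P\to B$ over a closed
oriented manifold, and by a \emph{bundle map} a smooth equivariant map $\phi:P'\to P$. For
a $G$-space $Y$ we put $Y_P=P\times_G Y$, with projection $q:Y_P\to B$. The induced maps
$Y_{P'}\to Y_P$ are again called $\phi$. We orient $M_P$ and $X_P$ by their local product
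structures.

\begin{lemma}\label{lem.assoc}
For every $G$-bundle $P$, the space $X_P$ is a compact Witt subset of $M_P$. For every
bundle map, $\phi:M_{P'}\to M_P$ is transverse to $X_P$, with preimage $X_{P'}$. It is
admissible if the map of bases $B'\to B$ is a fiber bundle or an embedding.
\end{lemma}

\begin{proof}
Over a trivializing open set $U\subset B$, the subset $X_P$ is the preimage of $X$ under
the projection $U\times M\to M$, so Lemma \ref{lem.preimage} applies. The transition
functions preserve strata and coorientation, and all remaining conditions are local.
Compactness is clear. The map $\phi$ sends fibers diffeomorphically onto fibers,
preserving the cooriented copies of $X$, and each fiber of $M_P$ is transverse to $X_P$.
This proves the second claim. If $B'\to B$ is a fiber bundle, then so is its pullback
$M_{P'}\to M_P$. If it is an embedding with tubular neighborhood $\rho:T\to B'$, then
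$P|_T\cong\rho^*P'$, and $M_P|_T\cong T\times_{B'}M_{P'}\to M_{P'}$ is a tubular
neighborhood as required in (b).
\end{proof}

If $G$ acts freely and smoothly on a manifold $P$, then splitting off the tangent spaces
of the orbits gives
\begin{equation}\label{equ.ad}
(TP)/G\cong T(P/G)\oplus\ad(P),\qquad\ad(P)=P\times_G\mathfrak{g}.
\end{equation}
The bundle $\ad(P)$ is orientable by our assumption on $G$. Hence $P/G$ is orientable if
and only if $P$ has an invariant orientation. In particular, the product of two
$G$-bundles, with the diagonal action, becomes a $G$-bundle on choosing an orientation of
its base.

An embedding $G\subset\Or(n)$ lets $G$ act freely on the Stiefel manifolds
$EG_k=V_n(\real^{n+k})$, $k\geq 2$. They are closed and $(k-1)$-connected, and
$EG_k\subset EG_{k+1}$ equivariantly. As in \cite{banagl}, we admit the embeddings for
which $G$ preserves the orientations of the $EG_k$. Any embedding into the connected
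group $\SO(n)$ will do. After choosing orientations of the manifolds $BG_k=EG_k/G$, the
$EG_k$ are $G$-bundles. We write $X_G(k)$ for $X_{EG_k}$.

\section{Equivariant Homology}

Equivariant homology is defined in \cite{banagl} as the inverse limit
\[ H^G_j(X)=\varprojlim_k H_{j+\dim BG_k}(X_G(k)) \]
over the Gysin restrictions for $X_G(k)\subset X_G(k+1)$. The fundamental classes
$[X_G(k)]$ form an element $[X]_G\in H^G_m(X)$. We compare this limit with the Borel
cohomology
\[ H^*_G(M,M-X)=H^*(EG\times_G M,\ EG\times_G(M-X)). \]
A $G$-bundle $P\to B$ has an equivariant map $P\to EG$, unique up to equivariant homotopy.
Pulling back along it defines $r_P:H^*_G(M,M-X)\to H^*(M_P,M_P-X_P)$, and
$\phi^*r_P=r_{P'}$ for all bundle maps. We put
\[ e_P=D\circ r_P:\ H^{\dim M-j}_G(M,M-X)\longrightarrow H_{j+\dim B}(X_P). \]
By Lemmas \ref{lem.gysin} and \ref{lem.assoc},
\begin{equation}\label{equ.compat}
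\phi^!\circ e_P=e_{P'}
\end{equation}
whenever $\phi:P'\to P$ covers a fiber bundle or an embedding.

\begin{lemma}\label{lem.stab}
(Stabilization.) Suppose that $P$ is $(k-1)$-connected, $k\geq 1$. Then $r_P$ is an
isomorphism in degrees less than $k+c$. Equivalently, $e_P$ is an isomorphism for $k>m-j$.
\end{lemma}

\begin{proof}
The classifying map $B\to BG$ has homotopy fiber $P$ and is thus $k$-connected. We regard
it as an inclusion. The third term in the long exact sequence of $r_P$ is the abutment of
the relative Serre spectral sequence with
\[ E_2^{a,b}=H^a\big(BG,B;\,\underline{H}^b(M,M-X)\big). \]
These groups vanish for $a\leq k$. They also vanish for $b<c$, since
$H^b(M,M-X)\cong H_{m+c-b}(X)$. So the abutment is zero in degrees at most $k+c$.
\end{proof}

Different models are compared in \cite{banagl} as follows. For two $(k-1)$-connected
$G$-bundles $P$ and $P'$, the projections $p,p'$ of $P\times P'$ induce fiber bundles
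$X_P\leftarrow X_{P\times P'}\to X_{P'}$. The \emph{transfer identification} is
$(p'^!)^{-1}p^!:H_{j+\dim B}(X_P)\to H_{j+\dim B'}(X_{P'})$.

\begin{prop}\label{prop.equivhom}
The maps $e_{EG_k}$ define an isomorphism
\[ e:H^{\dim M-j}_G(M,M-X)\stackrel{\cong}{\longrightarrow}H^G_j(X). \]
For $k>m-j$, the transfer identification is defined and equals $e_{P'}\,e_P^{-1}$. In
particular, if $e'$ is the isomorphism belonging to a second embedding $G\subset\Or(n')$,
then the transfer identifications induce the isomorphism $e'e^{-1}$ between the two
inverse limits.
\end{prop}

\begin{proof}
The first claim follows from (\ref{equ.compat}) and Lemma \ref{lem.stab}. For the second,
(\ref{equ.compat}) gives $p^!e_P=e_{P\times P'}=p'^!e_{P'}$, and the three maps $e_P$,
$e_{P'}$, $e_{P\times P'}$ are isomorphisms by Lemma \ref{lem.stab}.
\end{proof}

\section{The Equivariant $L$-Class}

For a $G$-bundle $P\to B$, Lemma \ref{lem.assoc} allows us to form
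\[ \Lambda(P)=L^*((TM)_P)\,\ell(X_P)\in H^*(M_P,M_P-X_P). \]
Since $T(M_P)\cong q^*TB\oplus(TM)_P$, Proposition \ref{prop.gm} says that
\begin{equation}\label{equ.dlambda}
D\Lambda(P)=q^*L^*(TB)^{-1}\cap L_*(X_P).
\end{equation}
For $P=EG_k$ this is the class $L^G_{*,k}(X)$ of (\ref{equ.stage}).

\begin{thm}\label{thm.main}
There is a unique class $\Lambda_G\in H^*_G(M,M-X)$ such that $r_P\Lambda_G=\Lambda(P)$,
that is,
\begin{equation}\label{equ.main}
e_P(\Lambda_G)=q^*L^*(TB)^{-1}\cap L_*(X_P),
\end{equation}
for every $G$-bundle $P\to B$. Consequently, the classes $L^G_{*,k}(X)$ are compatible
under Gysin restriction and form the element
\[ L^G_*(X)=e(\Lambda_G)\in H^G_*(X). \]
Under the transfer identification, this element is independent of the embedding
$G\subset\Or(n)$. Its top component is $L^G_m(X)=[X]_G$.
\end{thm}

\begin{proof}
For every bundle map $\phi:P'\to P$ we have $\phi^*(TM)_P\cong(TM)_{P'}$, and
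$\phi^*\ell(X_P)=\ell(X_{P'})$ by Lemma \ref{lem.assoc} and Proposition \ref{prop.ell}(1).
Hence
\[ \phi^*\Lambda(P)=\Lambda(P'). \]
Applied to the inclusions $EG_k\subset EG_{k+1}$, this shows together with Lemma
\ref{lem.stab} that exactly one class $\Lambda_G$ restricts to $\Lambda(EG_k)$ for all $k$.
An arbitrary $G$-bundle has a bundle map $\phi:P\to EG_k$ once $k>\dim B$, and then
$r_P\Lambda_G=\phi^*\Lambda(EG_k)=\Lambda(P)$. By (\ref{equ.dlambda}), this is
(\ref{equ.main}).

Compatibility under Gysin restriction is now (\ref{equ.compat}). By Proposition
\ref{prop.equivhom}, the transfer identification sends $e(\Lambda_G)$ to $e'(\Lambda_G)$,
and does so in degree $j$ at every stage $k>m-j$. Finally, the top component of
(\ref{equ.main}) is $[X_P]$.
\end{proof}

\section{The Nonsingular Case}

For a $G$-manifold $M$, the equivariant Hirzebruch class is
$L^*_G(M)=L^*(EG\times_G TM)\in H^*_G(M)$.

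\begin{thm}\label{thm.manifold}
If $X=M$ is a closed oriented manifold, then $L^G_*(M)=L^*_G(M)\cap[M]_G$.
\end{thm}

\begin{proof}
Here $c=0$ and $M$ need not be enlarged. Proposition \ref{prop.ell}(3) gives
$\Lambda_G=L^*_G(M)$. At each stage $D$ is cap product with $[M_G(k)]$, so $e$ is the
equivariant Poincar\'e duality map $-\cap[M]_G$.
\end{proof}

\section{Restriction to Subgroups}

Let $G'\subset G$ be a closed, bi-invariantly orientable subgroup, and take $EG'_k=EG_k$.
The restriction map $H^G_*(X)\to H^{G'}_*(X)$ is the limit of the transfers of the
$G/G'$-bundles $X_{G'}(k)\to X_G(k)$.

\begin{thm}\label{thm.subgroup}
Restriction sends $L^G_*(X)$ to $L^{G'}_*(X)$. For $G'=\{1\}$, it sends $L^G_*(X)$ to
$L_*(X)\in H_*(X)\cong H^{\{1\}}_*(X)$.
\end{thm}

\begin{proof}
The $G$-bundle $Q=EG_k\times_{G'}G$ over $BG'_k$ has $M_Q=M_{G'}(k)$ and $X_Q=X_{G'}(k)$.
The bundle map $\phi:Q\to EG_k$, $[y,g]\mapsto yg$, covers the fiber bundle
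$BG'_k\to BG_k$ and induces the above projection. By (\ref{equ.compat}) and
(\ref{equ.main}),
\[ \phi^!L^G_{*,k}(X)=e_Q(\Lambda_G)=L^{G'}_{*,k}(X). \]
The isomorphism $H^{\{1\}}_*(X)\cong H_*(X)$ is the transfer identification with the model
$P=B=\pt$, for which (\ref{equ.main}) gives $L_*(X)$.
\end{proof}

\section{Products and Trivial Actions}

Let $(G',M',X')$ be a second triple as in Section \ref{sec.borel}. The groups
$H^i_G(M,M-X)$ are finite dimensional by Lemma \ref{lem.stab}. With $EG\times EG'$ as the
universal space of $G\times G'$, the ordinary K\"unneth theorem gives
\[
H^*_G(M,M-X)\otimes H^*_{G'}(M',M'-X')\cong
H^*_{G\times G'}(M\times M',\,M\times M'-X\times X').
\]
Let $P=EG_k$ and $P'=EG'_k$. We view $P\times P'$ as a $(k-1)$-connected
$(G\times G')$-bundle and orient its base so that
$(M\times M')_{P\times P'}=M_P\times M'_{P'}$ as oriented manifolds. Then
\begin{equation}\label{equ.cross}
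e_{P\times P'}(\alpha\times\alpha')=\pm\,e_P(\alpha)\times e_{P'}(\alpha'),
\end{equation}
where the sign depends only on degrees and dimensions, and is $+$ for $\alpha,\alpha'$ of
even degree. By Proposition \ref{prop.equivhom}, the homology cross product at a large
stage $k$, followed by the transfer identification, is therefore an isomorphism
\[ \bigoplus_{a+b=j}H^G_a(X)\otimes H^{G'}_b(X')\cong H^{G\times G'}_j(X\times X'). \]
This is the K\"unneth isomorphism of \cite{banagl}.

\begin{thm}\label{thm.product}
Under the K\"unneth isomorphism,
$L^{G\times G'}_*(X\times X')=L^G_*(X)\times L^{G'}_*(X')$.
\end{thm}

\begin{proof}
Proposition \ref{prop.ell}(2) and the multiplicativity of $L^*$ give
$\Lambda(P\times P')=\Lambda(P)\times\Lambda(P')$. As $k$ is arbitrary, Lemma
\ref{lem.stab} yields $\Lambda_{G\times G'}=\Lambda_G\times\Lambda_{G'}$. These classes
have even degree, so (\ref{equ.cross}) gives the claim.
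\end{proof}

\begin{prop}\label{prop.trivial}
If $G$ acts trivially on $X$, then $L^G_*(X)=[\pt]_G\times L_*(X)$.
\end{prop}

\begin{proof}
Treating the components of $X$ separately, we may assume that $X$ lies in one component of
the fixed point submanifold $M^G$, and use that component as the ambient manifold. Then $X$
is the $(G\times\{1\})$-space $\pt\times X$ and Theorem \ref{thm.product} applies. We have
$L^G_*(\pt)=[\pt]_G$ by Theorem \ref{thm.manifold}, and $L^{\{1\}}_*(X)=L_*(X)$.
\end{proof}

\section{Free Actions}

Suppose that $G$ acts freely on $X$. The projections $\pi_k:X_G(k)\to X/G$ are then fiber
bundles with fiber $EG_k$, and $\ad(X)=X\times_G\mathfrak{g}$ is a vector bundle over $X/G$.

\begin{thm}\label{thm.free}
The orbit space $X/G$ is a compact oriented Whitney stratified Witt space, the transfers
$\pi_k^!$ define an isomorphism $\pi^!:H_{j-\dim G}(X/G)\to H^G_j(X)$, and
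\[ L^G_*(X)=\pi^!\big(L^*(\ad(X))\cap L_*(X/G)\big). \]
If the identity component of $G$ is abelian, then $L^G_*(X)=\pi^!L_*(X/G)$.
\end{thm}

\begin{proof}
By the slice theorem, the points with trivial isotropy form an open subset of $M$. So we
may assume that $G$ acts freely on $M$. The manifold $\overline{M}=M/G$ is oriented by
(\ref{equ.ad}) and a choice of orientation of $\mathfrak{g}$. Since the strata of $X$ are
unions of orbits, local sections of $M\to\overline{M}$ are transverse to $X$. By Lemma
\ref{lem.preimage} and the invariance of strata and coorientation, $\overline{X}=X/G$ is a
compact Witt subset of $\overline{M}$.

The smooth bundle $\pi_k:M_G(k)\to\overline{M}$ is admissible, and the preimage of
$\overline{X}$ is $X_G(k)$. The bundle $\pi:EG\times_G M\to\overline{M}$ has contractible
fiber, so
\[ \pi^*:H^*(\overline{M},\overline{M}-\overline{X})\longrightarrow H^*_G(M,M-X) \]
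is an isomorphism. Lemma \ref{lem.gysin} gives $\pi_k^!D=D\pi_k^*=e_{EG_k}\pi^*$. Hence the
$\pi^!_k$ define the isomorphism $\pi^!=e\,\pi^*D^{-1}$.

The vector bundle $EG_k\times_G TM$ is the pullback of $(TM)/G$ under $\pi_k$. By
(\ref{equ.ad}) and Proposition \ref{prop.ell}(1),
\[ \Lambda(EG_k)=\pi_k^*\big(L^*(\ad(M))\,L^*(T\overline{M})\,\ell(\overline{X})\big). \]
Applying $D$ and using Proposition \ref{prop.gm} for $\overline{X}\subset\overline{M}$, we
obtain the formula. If the identity component is abelian, then the adjoint representation
factors through a finite group. So $\ad(X)$ is trivial on a finite cover of $X/G$, and
$L^*(\ad(X))=1$.
\end{proof}

\begin{example}\label{exple.hopf}
The factor $L^*(\ad(X))$ cannot be dropped. Let $G=\mathrm{Sp}(1)$ act on
$X=S^7\subset\mathbb{H}^2$ by scalar multiplication, so that $X/G=S^4$. Dividing the
equivariant isomorphism $TS^7\oplus\real\cong S^7\times\mathbb{H}^2$ by $G$, we get
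\[ TS^4\oplus\ad(X)\oplus\real\cong\gamma\oplus\gamma, \]
where $\gamma$ is the quaternionic Hopf line bundle. Since $p_1(\gamma)=\pm 2u$ for the
orientation class $u\in H^4(S^4)$ \cite[\S 20]{milnorstasheff}, it follows that
$L^*(\ad(X))=1\pm\frac{4}{3}u$. Thus $L^G_3(S^7)\neq 0$, whereas $L_0(S^4)=0$. The
nonvanishing can also be read off from Theorem \ref{thm.manifold} alone.
\end{example}

\begin{remark}
The discrepancy with \cite[Theorem 14.4]{banagl} arises in \cite[Lemma 14.3]{banagl}. The
vertical tangent bundle of $EG_k\to BG_k$ is equivariantly isomorphic to
$EG_k\times\mathfrak{g}$, and it is inferred there that its quotient by $G$ is trivial. That
quotient is $\ad(EG_k)$, which in general has nonzero Pontrjagin classes.
\end{remark}

\end{document}
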